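\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{thrm}[lmm]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Barron regularity of electronic wave functions by truncation]
{The Barron regularity of electronic wave functions\\ by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Yserentant has shown that electronic wave functions for negative
eigenvalues belong to the spectral Barron spaces $\B^s$, $s<1$, with
norms that grow at most like $1/(1-s)$. We give a short proof of this
theorem, with an explicit constant. It consists in subtracting a small
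multiple of a power weight from the modulus of the Fourier transform
and integrating the positive part. No fixed point argument, bootstrap,
or density argument is needed.
\end{abstract}

\subjclass[2020]{35J10, 35B65, 68T07}
\keywords{Schr\"odinger equation, regularity, Barron spaces, truncation}

\maketitle


\section{Introduction}
\label{sec1}

Much of quantum chemistry rests on a single eigenvalue problem. For $N$
electrons at the positions $x_1,\ldots,x_N\in\R^3$ and $K$ nuclei of
charges $Z_\nu>0$ held fixed at the points $a_\nu\in\R^3$, it reads, in
atomic units,
\begin{equation}    \label{eq1.1}
-\frac12\,\Delta\psi+V\psi=\lambda\psi, \qquad
V(x)=-\sum_{i=1}^N\sum_{\nu=1}^K\frac{Z_\nu}{\|x_i-a_\nu\|}
+\sum_{i<j}\frac{1}{\|x_i-x_j\|}.
\end{equation}
Solutions are understood in the weak sense and are sought in
$H^1(\R^{3N})$; no symmetry is imposed on them. Hardy's inequality
$\int\|y\|^{-2}|v|^2\dd y\leq 4\int\|\nabla v\|^2\dd y$ for
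$v\in H^1(\R^3)$, applied in the variables $x_i-a_\nu$ and $x_i-x_j$,
shows that every single term of $V\psi$ is square integrable if
$\psi\in H^1(\R^{3N})$.

The smoothness of these wave functions has been measured in H\"older
spaces, by Kato \cite{Kato}, Simon \cite{Simon}, and Fournais et
al.~\cite{Fournais}, and in Hilbert spaces of mixed derivatives
\cite{Yserentant_2010}. Approximation by neural networks \cite{Barron}
calls for a third scale. Let $\br{\omega}=(1+\|\omega\|^2)^{1/2}$ and
\begin{equation}    \label{eq1.2}
\|u\|_{1,s}=\int_{\R^{3N}}\br{\omega}^s\,|u(\omega)|\dd\omega.
\end{equation}
A function $\psi$ belongs to the spectral Barron space $\B^s(\R^{3N})$,
$s\geq0$, if this norm is finite for its Fourier transform
$u=\widehat{\psi}$, which we take in the unitary normalization.
Yserentant \cite[Theorem~4.7]{Yserentant_2026} proved that the
solutions of \eqref{eq1.1} for $\lambda<0$ lie in $\B^s$ for all $s<1$
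and that
\begin{equation}    \label{eq1.3}
\|u\|_{1,s}\leq C_1\kappa(2-s)\|u\|_{1,0}, \qquad 0\leq s<1.
\end{equation}
Here $\kappa(2-s)\leq 2/(1-s)$ is an explicit quotient of gamma
functions, and $C_1$ depends only on $N$, on $\lambda$, and on the total
nuclear charge $Z=Z_1+\cdots+Z_K$. As he points out, the hydrogen
ground state $\exp(-\|x\|)$, whose Fourier transform is a multiple of
$\br{\omega}^{-4}$, rules out $s=1$. Ming and Yu have extended the
theorem to all eigenvalues and a large class of potentials
\cite{Ming-Yu_1} and to mixed weights \cite{Ming-Yu_3}. Ehrlacher
\cite{Ehrlacher} and Ming and Yu \cite{Ming-Yu_2} gain one more order by
dividing out a Jastrow factor.

The main difficulty is to show that the right-hand side of
\eqref{eq1.3} is finite, since at first $u$ is only known to lie in a
weighted $L_2$-space. We are aware of two ways to overcome it. In
\cite{Yserentant_2026}, the high-frequency part of the equation is shown
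to be contractive in two different norms. The two realizations of the
operator are identified by a density argument, and the solution is
recovered from a Neumann series; \cite{Ehrlacher} and \cite{Ming-Yu_3}
also use such contractions. The other way is to prove multiplier
estimates in a whole family of Fourier--Lebesgue spaces and to descend
from $L_2$ to $L_1$ in a number of steps that grows with $N$. It is
carried out in \cite[Section~2]{Ming-Yu_2} and, to our knowledge, goes
back to Simon's work in momentum space \cite{Simon}.

The present note shows that neither iteration is necessary. With the
weight $w(\omega)=\br{\omega}^{s-2}$ that underlies \eqref{eq1.3}, we
apply the argument for \eqref{eq1.3} to the truncated function
\begin{equation}    \label{eq1.4}
(|u|-\eps w)_+=\max(|u|-\eps w,\,0)
\end{equation}
instead of $|u|$. For $\eps>0$ this function is integrable for a trivial
reason, and the equation bounds its integral independently of $\eps$.
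The only quantitative input is the bound for one three-dimensional
integral, which is needed for \eqref{eq1.3} in any case. That integral
and the separation of low and high frequencies are taken from
\cite{Yserentant_2026}. Truncation against a barrier is a classical
device in proofs of weak maximum principles, see Stampacchia
\cite{Stampacchia}; our contribution is to use it in momentum space.
Apart from Hardy's inequality, Plancherel's theorem, and elementary
integration theory, the proof is self-contained.


\section{The Coulomb kernel, three space dimensions}
\label{sec2}

We need two facts about the kernel $1/(2\pi^2\|\eta\|^2)$. The first is
its familiar relation to the Coulomb potential. For $\delta>0$ and
$y\neq0$ in $\R^3$, spherical coordinates give
\begin{equation}    \label{eq2.1}
\frac{1}{2\pi^2}\int_{\R^3}
\frac{\e^{-\delta\|\eta\|}}{\|\eta\|^2}\,\e^{\,\ii\,\eta\cdot y}\dd\eta
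=\frac{2}{\pi\|y\|}\int_0^\infty\e^{-\delta r}\,\frac{\sin(r\|y\|)}{r}\dd r
=\frac{2}{\pi}\,\frac{\arctan(\|y\|/\delta)}{\|y\|},
\end{equation}
and this increases to $1/\|y\|$ as $\delta$ decreases to zero. The
second is the following estimate from the appendix of
\cite{Yserentant_2026}. It is a rearrangement inequality, as observed in
\cite{Ming-Yu_3}, and follows at once from Chebyshev's argument for
similarly ordered functions.

\begin{lmm}    \label{lm2.1}
For $1<\vartheta\leq2$ and all $\xi\in\R^3$,
\begin{equation}    \label{eq2.2}
\frac{1}{2\pi^2}\int_{\R^3}
\frac{\br{\xi-\eta}^{-\vartheta}}{\|\eta\|^2}\dd\eta
\leq\frac{\kappa(\vartheta)}{2},
\quad\text{where}\quad
\kappa(\vartheta)=
\frac{2\,\Gamma((\vartheta-1)/2)}{\sqrt{\pi}\,\Gamma(\vartheta/2)}
\leq\frac{2}{\vartheta-1}.
\end{equation}
\end{lmm}

\begin{proof}
Both $p(\eta)=\|\eta\|^{-2}$ and $q(\eta)=\br{\eta}^{-\vartheta}$ are
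decreasing functions of $\|\eta\|$. The product of $p(\eta)-p(\xi-\eta)$
and $q(\eta)-q(\xi-\eta)$ is therefore nonnegative, that is,
\[
p(\eta)q(\xi-\eta)+p(\xi-\eta)q(\eta)\leq
p(\eta)q(\eta)+p(\xi-\eta)q(\xi-\eta).
\]
Integration over $\eta$ shows that the left-hand side of \eqref{eq2.2}
is largest at $\xi=0$. With $\|\eta\|=\cot t$, its value there becomes
the beta integral
\[
\frac{2}{\pi}\int_0^{\pi/2}(\sin t)^{\vartheta-2}\dd t
=\frac{\kappa(\vartheta)}{2},
\]
which does not exceed $1/(\vartheta-1)$ because $\sin t\geq2t/\pi$.
\end{proof}


\section{The Coulomb kernel, the multi-particle case}
\label{sec3}

All terms of the potential can be treated alike. Letting $A_mx$ stand
for $x_i$ or for $(x_i-x_j)/\sqrt2$, we have
\begin{equation}    \label{eq3.1}
V(x)=\sum_m\frac{c_m}{\|A_mx-b_m\|}, \qquad
C:=\sum_m|c_m|=NZ+\frac{N(N-1)}{2\sqrt2},
\end{equation}
with vectors $b_m\in\R^3$ and $(3\times3N)$-matrices $A_m$ with
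orthonormal rows. For Borel functions $f\geq0$ on $\R^{3N}$, let
\begin{equation}    \label{eq3.2}
\M f(\omega)=\sum_m\frac{|c_m|}{2\pi^2}\int_{\R^3}
\frac{f(\omega-A_m^T\eta)}{\|\eta\|^2}\dd\eta.
\end{equation}
The value $+\infty$ is admitted, so that no question of convergence
arises. The operator $\M$ is additive, positively homogeneous, and order
preserving. It is also symmetric: Tonelli's theorem and the substitutions
$\omega\to\omega+A_m^T\eta$ and $\eta\to-\eta$ give, for $f,g\geq0$,
\begin{equation}    \label{eq3.3}
\int_{\R^{3N}}f\,\M g\dd\omega=\int_{\R^{3N}}g\,\M f\dd\omega.
\end{equation}
Since $\|\omega-A_m^T\eta\|\geq\|A_m(\omega-A_m^T\eta)\|=\|A_m\omega-\eta\|$,
Lemma~\ref{lm2.1} with $\xi=A_m\omega$ yields
\begin{equation}    \label{eq3.4}
\M w\leq\frac{C}{2}\,\kappa(2-s)
\quad\text{for}\quad w(\omega)=\br{\omega}^{s-2},\quad 0\leq s<1.
\end{equation}
The link with the potential is a pointwise inequality, in which
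$\widehat{\psi}$ denotes any Borel representative of the Fourier
transform.

\begin{lmm}    \label{lm3.1}
If $\psi\in H^1(\R^{3N})$, then $|\widehat{V\psi}|\leq\M|\widehat{\psi}|$
almost everywhere.
\end{lmm}

\begin{proof}
Let $V_\delta$ arise from \eqref{eq3.1} by replacing $1/\|y\|$ in each
term by the function \eqref{eq2.1}. Then
\[
V_\delta(x)\psi(x)=\sum_m\frac{c_m}{2\pi^2}\int_{\R^3}
\frac{\e^{-\delta\|\eta\|}}{\|\eta\|^2}\,\e^{-\ii\,\eta\cdot b_m}\,
\e^{\,\ii\,(A_m^T\eta)\cdot x}\,\psi(x)\dd\eta.
\]
These integrals converge absolutely as $L_2$-valued integrals, so the
Fourier transform can be taken under the integral sign. It turns
$\e^{\,\ii\,(A_m^T\eta)\cdot x}\psi(x)$ into
$\widehat{\psi}(\omega-A_m^T\eta)$, whence
$|\widehat{V_\delta\psi}|\leq\M|\widehat{\psi}|$ almost everywhere. As
each term of $V\psi$ is square integrable, $V_\delta\psi$ tends to
$V\psi$ in $L_2$ for $\delta\to0$ by dominated convergence. The Fourier
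transforms thus converge in $L_2$ and, along a suitable sequence,
almost everywhere.
\end{proof}


\section{The regularity of the wave functions}
\label{sec4}

Let $\psi\in H^1(\R^{3N})$ solve \eqref{eq1.1} for some $\lambda<0$, and
let $u=\widehat{\psi}$. In momentum space, the equation reads
$(\|\omega\|^2/2-\lambda)\,u=-\widehat{V\psi}$. With
$\gamma=\max(2,-1/\lambda)$ one has
$\br{\omega}^2\leq\gamma\,(\|\omega\|^2/2-\lambda)$, and so, by
Lemma~\ref{lm3.1},
\begin{equation}    \label{eq4.1}
\br{\omega}^2\,|u|\leq\gamma\,\M|u|
\end{equation}
almost everywhere. Nothing else about the equation will be used. We set
\begin{equation}    \label{eq4.2}
C_1=\frac{\gamma\,C}{2}=
\max\left(1,-\frac{1}{2\lambda}\right)
\left(NZ+\frac{N(N-1)}{2\sqrt2}\right).
\end{equation}
The next lemma is the truncated form of \eqref{eq1.3}. Its two sides are
allowed to be infinite.

\begin{lmm}    \label{lm4.1}
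Let $0\leq s<1$, $w(\omega)=\br{\omega}^{s-2}$, and $L=C_1\kappa(2-s)$.
For all $\eps\geq0$,
\begin{equation}    \label{eq4.3}
\int_{\R^{3N}}\big(\br{\omega}^s|u|-\eps Lw\big)_+\dd\omega
\;\leq\;L\int_{\R^{3N}}\big(|u|-\eps w\big)_+\dd\omega.
\end{equation}
\end{lmm}

\begin{proof}
Let $g=(|u|-\eps w)_+$. Then $|u|\leq g+\eps w$, and $\gamma\,\M w\leq L$
by \eqref{eq3.4}. Multiplying \eqref{eq4.1} by $w$, we obtain
\[
\br{\omega}^s|u|\leq\gamma\,w\,\M(g+\eps w)\leq\gamma\,w\,\M g+\eps Lw.
\]
The integrand on the left-hand side of \eqref{eq4.3} is therefore at
most $\gamma\,w\,\M g$. By \eqref{eq3.3}, this function has the same
integral as $\gamma\,g\,\M w\leq Lg$.
\end{proof}

\begin{thrm}    \label{thm4.2}
Every solution $\psi\in H^1(\R^{3N})$ of \eqref{eq1.1} for an eigenvalue
$\lambda<0$ belongs to $\B^s(\R^{3N})$ for $0\leq s<1$. For these $s$,
its Fourier transform $u$ satisfies
\begin{equation}    \label{eq4.4}
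\|u\|_{1,s}\leq C_1\kappa(2-s)\|u\|_{1,0}<\infty,
\end{equation}
where the constant $C_1$ from \eqref{eq4.2} depends only on $N$, $Z$,
and $\lambda$, and where
\begin{equation}    \label{eq4.5}
\kappa(2-s)=\frac{2}{\sqrt{\pi}}\,
\frac{\Gamma((1-s)/2)}{\Gamma((2-s)/2)}\leq\frac{2}{1-s}.
\end{equation}
\end{thrm}

\begin{proof}
The first inequality in \eqref{eq4.4} is the case $\eps=0$ of
Lemma~\ref{lm4.1}, and \eqref{eq4.5} is part of Lemma~\ref{lm2.1}. It
remains to show that $u$ is integrable. For this we use
Lemma~\ref{lm4.1} with $s=1/2$ and $\eps>0$. The function
$g=(|u|-\eps w)_+$ vanishes unless $|u|>\eps w$. Hence
\[
g\leq\frac{|u|^2}{\eps w}\leq\frac{1}{\eps}\,\br{\omega}^2|u|^2,
\]
and $g$ is integrable because $\psi\in H^1$. Let $\Omega=4L^2$. For
$\|\omega\|\geq\Omega$ we have $\br{\omega}^{1/2}\geq2L$, so that the
integrand on the left-hand side of \eqref{eq4.3} is at least
$(2L|u|-\eps Lw)_+\geq2Lg$ there. Consequently,
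\[
\int_{\|\omega\|\geq\Omega}g\dd\omega\leq\frac12\int_{\R^{3N}}g\dd\omega.
\]
As these integrals are finite, it follows that
\[
\int_{\R^{3N}}g\dd\omega\leq2\int_{\|\omega\|<\Omega}g\dd\omega
\leq2\int_{\|\omega\|<\Omega}|u|\dd\omega.
\]
The radius $\Omega$ does not depend on $\eps$, and $g$ increases to
$|u|$ as $\eps$ decreases to zero. By monotone convergence,
\begin{equation}    \label{eq4.6}
\|u\|_{1,0}\leq2\int_{\|\omega\|<\Omega}|u|\dd\omega,
\end{equation}
which is finite since $u$ is square integrable.
\end{proof}

This is the full statement of \cite[Theorem~4.7]{Yserentant_2026}, and
the constant already contains the improvement by a factor of two that
results from the appendix of that paper. In general it cannot be
lowered. For the hydrogen ground state, with $N=Z=1$ and $\lambda=-1/2$,
one has $C_1=1$, and a beta integral gives
\[
\frac{\|u\|_{1,s}}{\|u\|_{1,0}}=\frac{\kappa(2-s)}{2-s},
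\]
so that \eqref{eq4.4} is asymptotically exact as $s$ tends to one.

Two additions known from \cite{Ming-Yu_1} come at no further cost.
First, \eqref{eq4.6} and the Cauchy--Schwarz inequality bound the Barron
norms by the $L_2$-norm of $\psi$, uniformly in the positions of the
nuclei. Second, the sign of the eigenvalue is immaterial. For arbitrary
real $\lambda$, the identity
$\br{\omega}^2u=(1+2\lambda)u-2\widehat{V\psi}$ gives \eqref{eq4.1} with
the operator $f\mapsto2\M f+|1+2\lambda|f$ in place of $\gamma\M$. Since
$w\leq1$, the proofs in this section then apply unchanged with
$L=C\kappa(2-s)+|1+2\lambda|$.


\end{document}
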